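\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Exact Hausdorff Measure of the SLE Curve\\ Intersected with the Real Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $4<\kappa<8$ and $d=2-8/\kappa$. We prove that $r^d(\log\log 1/r)^{1-d}$ is an exact Hausdorff gauge for the set of real points visited by SLE$(\kappa)$. The resulting measure is a constant multiple of the boundary Minkowski content, and we evaluate the constant in closed form. It comes from an exact formula for the moments of the boundary content in terms of the transmission coefficient of a one-dimensional Schr\"odinger equation.
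\end{abstract}

\section{Introduction}

Let $\gamma$ be a chordal SLE$(\kappa)$ curve from $0$ to $\infty$ in the upper half plane $\HH$, with $4<\kappa<8$. Alberts and Sheffield \cite{AS1}, and independently Schramm and Zhou \cite{SZ}, showed that $\gamma\cap\R$ has Hausdorff dimension $d=2-8/\kappa$. Alberts and Sheffield \cite{AS2} then constructed a conformally covariant measure $\mu$ on this set, which we normalize by $\EE\mu(dx)=|x|^{d-1}dx$. By work of Lawler \cite{La} and Zhan \cite{Z1,Z3}, it is a multiple of the $d$-dimensional Minkowski content. The multi-point boundary Green's functions were bounded in \cite{RZ} and shown to exist in \cite{FZ}.

These results do not say which Hausdorff measure of $\gamma\cap\R$ is positive and finite. For the whole curve, of dimension $d'=1+\kappa/8$, that question was recently answered in \cite{OAI}, with the gauge $r^{d'}(\log\log1/r)^{(2-d')/2}$. Zhan \cite{Z2} showed that the resulting measure is a multiple of the natural length, with a constant that is not evaluated. That measure gives no mass to $\R$. In this paper we solve the boundary problem, including the constant. For small $r$ put
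\[
h(r)=r^d(\log\log 1/r)^{1-d},
\]
and let $\mathcal H^h$ be the Hausdorff measure defined by the sums $\sum h(\operatorname{diam}U_i)$.

\begin{theorem}\label{main}
Let $4<\kappa<8$. Almost surely, $\mathcal H^h(\gamma\cap A)=c_\kappa\,\mu(A)$ for every Borel set $A\subset\R$, where
\[
c_\kappa=d^d(1-d)^{1-d}\,\frac{\Gamma(12/\kappa-1)}{\Gamma(1-4/\kappa)\,\Gamma(8/\kappa)}
\left(\frac{\sqrt\pi\,\Gamma(1/d)}{\Gamma(1/d-1/2)}\right)^{d}.
\]
In particular $\EE\,\mathcal H^h(\gamma\cap[0,1])=c_\kappa/d$.
\end{theorem}

For example, $c_6=\pi^{2/3}/\Gamma(1/3)^2$. Also $c_\kappa\to1$ as $\kappa\uparrow8$, where both measures become Lebesgue measure. The gauge is the one that Taylor and Wendel \cite{TW} found for the range of a stable subordinator, and Theorem \ref{main} is an analogue of Perkins' theorem \cite{Pe} on the zeros of Brownian motion. In those settings there is a regenerative structure, which $\gamma\cap\R$ lacks.

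Its place is taken by Theorem \ref{exact}, which determines the joint law of the boundary content and the conformal radius for an SLE bubble surrounding the center of a disc. We derive it from a Coulomb gas integral for the $n$-point function. Such integrals go back to Dotsenko and Fateev \cite{DF} and were developed for SLE by Dub\'edat \cite{Du}. Jokela, J\"arvinen and Kyt\"ol\"a \cite{JJK} proposed formulas of this kind for boundary visits. To sum the integrals we use the quantum Wronskian of Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ1} and its link with spectral determinants, found by Dorey and Tateo \cite{DT} and extended in \cite{BLZ2}. We prove directly the identities that we need.

\subsection{Preliminaries}

Throughout,
\[
a=2/\kappa,\qquad b=2a,\qquad \alpha=2b-1=1-d,\qquad \Lambda=1/c_\kappa .
\]
The chordal Loewner equation is $\partial_tg_t(z)=a/(g_t(z)-W_t)$, with $W$ a standard Brownian motion. We write $\PP$ when $W_0=0$ and $\PP_\xi$ when $W_0=-\xi$. Let $K_t$ be the hull, $T_x$ the swallowing time of $x$, and $X_t(x)=g_t(x)-W_t$. To the right of the hull $g_t'(x)=\exp(-\int_0^t aX_s(x)^{-2}ds)$, so $g_t$ is convex there. By symmetry we consider only the boundary to the right of the curve. We use four known facts.

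\begin{itemize}
\item[(P1)] For $0<y<x$, $\PP(T_y<T_x)\asymp((x-y)/x)^\alpha$; see \cite{AS1}.

\item[(P2)] The measure $\mu$ is atomless, is carried by $\gamma\cap\R$, and is a fixed multiple of the Minkowski content. It therefore transforms with the factor $|F'|^d$ under analytic maps $F$ of the boundary. With $M_t(x)=(g_t'(x)/X_t(x))^\alpha\mathbf 1\{t<T_x\}$, one has $\EE[\mu(I\setminus K_t)\mid\mathcal F_t]=\int_IM_t(x)\,dx$ \cite{AS2,La,Z1}.

\item[(P3)] For $0=x_0<x_1<\dots<x_n$, the probability that $\gamma$ comes within $r$ of each of $x_1,\dots,x_n$ is at most $C_n\prod_j(r/(x_j-x_{j-1}))^\alpha$ \cite[Theorem 1.1]{RZ}. By Fatou's lemma, $\EE\mu(I)^n\le C_{n,J}|I|^{\alpha+nd}$ for intervals $I$ in a compact set $J\subset(0,\infty)$.

\item[(P4)] The time reversal of chordal SLE$(\kappa)$ is chordal SLE$(\kappa)$ \cite{MS}.
\end{itemize}

Fact (P2) and the strong Markov property give the usual description of the measure $\mu(dx)\,d\PP$. The point $x$ has density $x^{-\alpha}$. Given $x$, the curve up to $T_x$ has the law $\PP^*_x$ obtained by weighting by $M(x)$. It ends at $x$, and then continues as an ordinary SLE.

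For a weight $\varphi\ge0$ write $\mu(\varphi)=\int\varphi\,d\mu$ and $\|\varphi\|=(\int\varphi^{1/d}dx)^d$. A change of coordinate replaces $\varphi$ by $F^*\varphi=(\varphi\circ F)|F'|^d$, which has the same norm. We call $\varphi$ \emph{regular} if it vanishes off $(0,1]$ and, on $(0,1]$, is bounded, positive and $C^1$ with $|x\varphi'(x)|\le4\varphi(x)$. By Koebe's theorem, $|F'|^d$ satisfies this inequality at $x$ when $F$ is univalent in the disc of radius $x$ about $x$. Finally, $\mu_R$ is the part of $\mu$ collected before $\gamma$ leaves $\{|z|\le R\}$.

\subsection{Method of Calculating the Hausdorff Measure}

The Hausdorff measure is governed by the rare intervals on which $\mu$ is unusually large. We need two tail estimates, with the same constant $\Lambda$ in both.

\begin{proposition}\label{low}
For each $\theta\in(0,1)$ there is an $R$ with the following property. For every $M$ and all $\ell\ge\ell_0(\theta,M)$,
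\[
\PP_\xi\big(\mu_{R(1+\xi)}(\varphi)>\theta\Lambda\|\varphi\|\ell^\alpha\big)\ge e^{-\ell}
\]
whenever $1/M\le\xi\le M$ and $\varphi$ is regular with $|\varphi'|\le M\varphi$.
\end{proposition}

\begin{proposition}\label{up}
For each $\theta>1$, all $\ell\ge\ell_0(\theta)$ and all $\xi\ge\ell^5$,
\[
\PP_\xi\big(\mu[0,1]>\theta\Lambda\ell^\alpha\big)\le\xi^{-\alpha}e^{-\ell}.
\]
\end{proposition}

Section \ref{cover} deduces Theorem \ref{main} from these. Sections \ref{npoint} and \ref{gen} compute the moments of the content of a whole circle. Section \ref{tails} transfers that information to intervals and proves the two propositions.

\section{The Covering Estimates}\label{cover}

Fix a compact interval $J\subset(0,\infty)$. The next two lemmas, applied to all $J$ with rational endpoints, prove Theorem \ref{main}.

\begin{lemma}
Almost surely $\mathcal H^h(\gamma\cap J)\ge\mu(J)/\Lambda$.
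\end{lemma}

\begin{proof}
Fix $\theta>1$ and let $r_n=\theta^{-n}$. Consider the $O(1/r_n)$ intervals of length $r_n$ that meet $J$ and have left endpoint in $(r_n-r_{n+1})\mathbb Z$. Call such an interval $I$ heavy if $\mu(I)>\theta^2\Lambda h(r_n)$. Scaling and Proposition \ref{up}, with $\ell=\theta\log\log(1/r_n)$, show that this has probability at most $Cr_n^\alpha n^{-\theta}$. By (P3) and H\"older's inequality,
\[
\EE[\mu(I);\,I\text{ heavy}]\le C_p\,r_n\,n^{-\theta(1-1/p)}.
\]
For large $p$ this is summable over $I$ and $n$. So almost surely $\mu$-almost every point lies in only finitely many heavy intervals.

Any interval that meets $J$ and has length in $(r_{n+2},r_{n+1}]$ is contained in one of our intervals of length $r_n$. Hence, for $\mu$-almost every $x\in J$, all short enough intervals $I\ni x$ satisfy $\mu(I)\le\theta^4\Lambda h(|I|)$. Apply the mass distribution principle and let $\theta\downarrow1$.
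\end{proof}

\begin{lemma}
Almost surely $\mathcal H^h(\gamma\cap J)\le\mu(J)/\Lambda$.
\end{lemma}

\begin{proof}
Fix $\theta<1$, let $\epsilon=2^{-n}$, and consider the cells $[y,y+\epsilon]$, $y\in\epsilon\mathbb Z$, that meet $J$. Call a cell good if $\mu[y,y+r]\ge\theta^2\Lambda h(r)$ for some $r\in\epsilon\mathbb N$ with $r\le\sqrt\epsilon$. We claim that
\begin{equation}\label{bad}
\PP(T_y<T_{y+\epsilon},\text{ the cell is not good})\le C\epsilon+C\epsilon^\alpha\exp(-cn^{1-\theta}).
\end{equation}
Given this, cover $\gamma\cap J$ from left to right. At the first uncovered cell hit by $\gamma$, use such an interval $[y,y+r]$ if the cell is good, and the cell itself otherwise. The intervals of the first kind do not overlap, so they contribute at most $(\mu(J)+o(1))/(\theta^2\Lambda)$ to the sum of $h$. By \eqref{bad}, the expected contribution of the others tends to zero. The lemma follows along a subsequence, on letting $\theta\uparrow1$.

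To prove \eqref{bad}, put $G(r)=X_{T_y}(y+r)$ for $r\ge\epsilon$, on the event $T_y<T_{y+\epsilon}$. Let $p=\alpha^2/4$ and consider
\[
X_t(y+\epsilon)^{-\alpha/2}\big(X_t(y+\epsilon)-X_t(y)\big)^{\alpha/2-p}.
\]
By It\^o's formula its drift, divided by its value, is at most $(ap-\alpha^2/8)X_t(y+\epsilon)^{-2}\le0$. It starts from a bounded value and equals $G(\epsilon)^{-p}$ at time $T_y$. So $G(\epsilon)\ge\epsilon^{1/p}$ outside an event of probability $C\epsilon$.

Choose $\delta\le\min(1-\theta,1/2)$ with $1/\delta$ an integer. Let $r_j=\delta^{-j}\epsilon$ and $u_j=G(r_j)$, for those $j\ge0$ with $r_j\le\sqrt\epsilon$. Convexity gives $u_{j+1}/u_j\ge1/\delta$. Since $\epsilon^{1/p}\le u_j\le1$, at least $cn$ indices satisfy $u_{j+1}/u_j\le M$, for a constant $M=M(\delta,\kappa)$. Keep every $m$th of these indices, where $m$ is a large constant.

For each kept $j$, in increasing order, perform the following trial. Map out the current hull, rescale the image of $[y+r_j,y+r_{j+1}]$ to $[0,1]$, and run the curve until it leaves the disc in Proposition \ref{low}. In the coordinate $X_{T_y}$, the hull then has radius at most $CRu_{j+1}$. For large $m$ this is less than $u_{j'}/100$, where $j'$ is the next kept index. So, inductively, the pull-back of the weight $1$ satisfies the hypotheses of Proposition \ref{low} in every trial, with a fixed multiple of $M$. Its norm is $((1-\delta)r_{j+1})^d$.

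With $\ell=\theta\log n$, each trial makes the cell good with conditional probability at least $n^{-\theta}$. Together with (P1), this gives \eqref{bad}.
\end{proof}

\section{The $n$-Point Function}\label{npoint}

Consider chordal SLE in the unit disc from $e^{iw}$ to $e^{iv}$, where $w<v<w+2\pi$. We identify boundary points with their arguments, and $\mu$ now denotes the covariant measure on the arc $(w,v)$. Put $S(z)=2\sin(z/2)$ and $\ct(z)=\frac12\cot(z/2)$. Seen from the center, the evolution is \cite{SW}
\begin{equation}\label{radial}
\partial_tg_t(z)=a\ct(g_t(z)-W_t),\qquad dW_t=dB_t+(3a-1)\ct(V_t-W_t)\,dt,\qquad V_t=g_t(v).
\end{equation}
This holds until the time $\tau$ at which $V-W$ reaches $0$ or $2\pi$. At that time the center is cut off from the target, in a component of conformal radius $e^{-a\tau/2}$. Let $\cL$ be the event that $V-W$ reaches $0$, which means that the curve passes between the center and the arc $(w,v)$. For $k>0$ set
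\[
\sigma_k=\tfrac18\big(k^2+(1-b)^2\big),\qquad Z=e^{-\sigma_k\tau}\mathbf 1_{\cL}.
\]

Take points $z_i$ whose real parts increase and span less than $2\pi$, and charges $q_i$ with sum zero. Using principal powers, define
\begin{equation}\label{Phi}
\Phi=e^{k\sum q_iz_i}\prod_{i<j}S(z_j-z_i)^{2bq_iq_j}.
\end{equation}
Let $w=x_0<x_1<\dots<x_n<x_{n+1}=v$ and $\Delta_j=x_{j+1}-x_j$. Place charge $\frac12$ at $w$ and $v$, charge $1$ at $x_1,\dots,x_n$, and charge $-1$ at $u_0,\dots,u_n$. Each $u_j$ runs upward along a vertical line between $x_j$ and $x_{j+1}$. Define
\[
H_n=\frac{S(v-w)^{3a-1}}{c_0c_1^n}\int\Phi\prod_{j=0}^n\frac{du_j}{i},\qquad
c_0=\frac{2\pi\Gamma(2b-1)}{\Gamma(b)^2},\qquad c_1=\frac{2\pi\Gamma(3b-1)}{\Gamma(b)\Gamma(2b)}.
\]
Let $H_n^\circ$ be the same expression with $S(z)$ replaced by $z$ and with $k=0$.

\begin{lemma}\label{props}
\begin{enumerate}
\item[(a)] $|H_n|\le C_nS(v-w)^\alpha\prod_j\Delta_j^{-\alpha}$ and $|H^\circ_n|\le C_n(v-w)^\alpha\prod_j\Delta_j^{-\alpha}$.
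\item[(b)] $H_0^\circ=1$. As $v-w\to0$, $|H_n-H_n^\circ|=o(1)(v-w)^\alpha\prod_j\Delta_j^{-\alpha}$ uniformly.
\item[(c)] As $\Delta_0\to0$, $\Delta_0^\alpha H_n\to H_{n-1}(x_1,\dots,x_n,v)$ locally uniformly. The same holds for $H^\circ_n$.
\item[(d)] Under \eqref{radial}, the process $e^{-\sigma_kt}\prod_{j=1}^ng_t'(x_j)^\alpha\,H_n(W_t,g_t(x),V_t)$ is a local martingale. The same holds for $H_n^\circ$, without the exponential, for SLE in $\HH$ from $w$ to $v$.
\item[(e)] $H_n^\circ$ is M\"obius covariant, with weight $\alpha$ at $x_1,\dots,x_n$ and weight $0$ at $w,v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $u_j=(x_j+x_{j+1})/2+it_j$. By Cauchy's determinant formula,
\[
|\Phi|=S(v-w)^{b/2}\,\Big|\det_{0\le i\le n}\frac1{S(u_j-x_i)}\Big|^b\,\Big|\det_{1\le i\le n+1}\frac1{S(u_j-x_i)}\Big|^b .
\]
No entry in row $j$ exceeds $|S(\Delta_j/2+it_j)|^{-1}$ in modulus. Hence
\begin{equation}\label{dom}
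|\Phi|\le C_nS(v-w)^{b/2}\prod_j\big(\sin^2(\Delta_j/4)+\sinh^2(t_j/2)\big)^{-b},
\end{equation}
and similarly in the planar case. This gives (a). After the substitution $t_j=\Delta_jt_j'$, it also gives (b) and (c) by dominated convergence. The constants $c_0$ and $c_1$ are instances of
\[
\int_{\re u=1/2} u^{-p}(1-u)^{-p'}\frac{du}{i}=\frac{2\pi\Gamma(p+p'-1)}{\Gamma(p)\Gamma(p')}.
\]

For (d), put $\eta_i=bq_i^2-(1-b)q_i$. This equals $\alpha$ at $x_1,\dots,x_n$, equals $1$ at each $u_j$, and equals $(3a-1)/2$ at $w$ and $v$. Let
\[
\mathcal D=\tfrac12\partial_w^2+a\sum_{z_i\ne w}\big(\ct(z_i-w)\partial_{z_i}+\eta_i\ct'(z_i-w)\big).
\]
The identities $\ct'=-\ct^2-\frac14$ and $(\ct x-\ct y)\ct(x-y)=-\ct x\ct y-\frac14$ give $\mathcal D\Phi=\frac18(k^2+a^2)\Phi$. The terms belonging to the $u_j$ are total derivatives and integrate to zero. With only $w$ and $v$ present, $S(v-w)^{1-3a}$ is an eigenfunction of $\mathcal D$ with eigenvalue $-\frac18(1-a)(1-3a)$. Its logarithmic derivative in $w$ is the drift in \eqref{radial}. The two eigenvalues differ by $\sigma_k$, so It\^o's formula gives (d). The planar computation is the same, with $\ct z$ replaced by $1/z$ and both eigenvalues zero.

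In (e), translations and dilations are clear. For the remaining generator, neutrality of the charges shows that the planar integrand satisfies
\[
\sum_i(z_i^2\partial_{z_i}+2\eta_iz_i)\Phi=-2(1-b)\Big(\sum_iq_iz_i\Big)\Phi .
\]
Let $P(u)=\prod_i(u-z_i)^{2q_i}$ and $P_j(u)=(u-u_j)^2P(u)$. Then $\partial_{u_j}(P_j(u_j)\Phi)=(1-b)P_j'(u_j)\Phi$. The sum $\sum_jP_j'(u_j)$ of the residues of $P$ equals $-2\sum q_iz_i$. So the right side above is a total derivative, as are the $u_j$ terms on the left. For large $b$ we may integrate by parts, and we obtain the differential equation that expresses (e). It extends to $\re b>1/2$ by analytic continuation.
\end{proof}

\begin{proposition}\label{green}
On $\{w<x_1<\dots<x_n<v\}$, the measure $\EE[Z\mu^{\otimes n}]$ has density $H_n$. For SLE in $\HH$ from $w$ to $v$, the measure $\EE[\mu^{\otimes n}]$ has density $H_n^\circ$.
\end{proposition}

\begin{proof}
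We prove both statements by induction. For $n=0$, the martingale in (d) is bounded, and it tends to $Z$ by (a) and (b).

Let $n\ge1$. Map to $\HH$ with $w\mapsto0$ and $v\mapsto\infty$, treating all functions as densities of weight $\alpha$. Put $T=T_{x_1}$. For $t<T$, let $N^n_t$ be the first local martingale in (d) if $t<\tau$, and $Z$ times the second if $t\ge\tau$. The second is defined for all $t<T$, by (e).

The process $N^n$ is continuous at $\tau$. On $\cL$ this follows from (b). Off $\cL$, if $\tau<T$, then $\Delta_0\to2\pi$ in the radial coordinate. The bound (a) is then negligible compared with the M\"obius covariant quantity $S(v-w)^\alpha\prod S(\Delta_j)^{-\alpha}$, so $N_t^n\to0$. Thus $N^n$ is a local martingale on $[0,T)$. By (a), in the half-plane coordinate,
\[
|N^n_t|\le C_nM_t(x_1)\,\Upsilon_t,\qquad \Upsilon_t=\prod_{j=2}^n\Big(\frac{g_t'(x_j)}{g_t(x_j)-g_t(x_{j-1})}\Big)^\alpha .
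\]
The Loewner equation shows that $\Upsilon_t$ increases.

By the description following (P4), the densities $G_n$ of $\EE\mu^{\otimes n}$ satisfy
\[
G_n(x)=x_1^{-\alpha}\,\EE^*_{x_1}\Big[\prod_{j\ge2}g_T'(x_j)^\alpha\;G_{n-1}\big(X_T(x_2),\dots,X_T(x_n)\big)\Big].
\]
Induction gives $G_n\ge x_1^{-\alpha}\EE^*_{x_1}\Upsilon_T\ge x_1^{-\alpha}\Upsilon_0$. So (P3) implies $\EE^*_{x_1}\Upsilon_T<\infty$ for almost every $x$. For such $x$, the process $N^n/M(x_1)$ is a uniformly integrable $\PP^*_{x_1}$-martingale.

Since $\mu$ has no atom at $\gamma(\tau)$, we have $\PP^*_{x_1}(\tau=T)=0$ for almost every $x_1$. By (c), the terminal value of the martingale is $N_T^{n-1}(x_2,\dots,x_n)$. Hence $N_0^n=x_1^{-\alpha}\EE^*_{x_1}N_T^{n-1}$. By the Markov property at $T$ and the induction hypothesis, this is the density of $\EE[Z\mu^{\otimes n}]$. The second statement is the same argument with $\tau=0$ and $Z=1$.
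\end{proof}

\section{The Generating Function}\label{gen}

For $E\in\R$ and $k>0$, consider the equation
\begin{equation}\label{schr}
\chi''+Q\chi=0,\qquad Q(y)=k^2+e^{2y}-Ee^{2by}.
\end{equation}
Let $\chi$ be the solution asymptotic to $Q^{-1/4}\exp(-i\int\sqrt Q)$ at $+\infty$. As $y\to-\infty$ it has the form $p_+e^{-iky}+p_-e^{iky}+o(1)$. The transmission coefficient is $\cT(E,k)=1-|p_-/p_+|^2$.

\begin{theorem}\label{exact}
For SLE in the disc let $\epsilon=2\pi-(v-w)$, and let $|\mu|$ be the total mass of $\mu$. For every $k>0$ the limits $m_n(k)=\lim_{\epsilon\downarrow0}\epsilon^{-\alpha}\EE[|\mu|^ne^{-\sigma_k\tau};\cL]$ exist, and for all real $\lambda$,
\[
\sum_{n\ge0}m_n(k)\frac{\lambda^n}{n!}=\frac{c_1\sinh\pi k}{\pi c_0}\,\frac{\partial}{\partial\lambda}\frac1{\cT(\vartheta\lambda,k)},
\qquad \vartheta=\frac{2^d\,\Gamma(1-b)\Gamma(2b)}{\Gamma(3b-1)}.
\]
\end{theorem}

As $\epsilon\to0$ the two half charges merge, and we are led to a rotation invariant integral. Put charge $1$ at $0<x_1<\dots<x_n<2\pi$. Put charge $-1$ at $u_j$, on a vertical line between $x_j$ and $x_{j+1}$, where $x_{n+1}=x_1+2\pi$. With $\Phi$ as in \eqref{Phi}, let
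\[
Y_n=\int dx\int\Phi\prod_{j=1}^n\frac{du_j}i,\qquad Y(E)=1+\sum_{n\ge1}Y_nE^n .
\]
Since $S(2\pi-z)=S(z)$, the inner integral is invariant under rotations of the circle. Proposition \ref{green}, the bound \eqref{dom} and dominated convergence give
\begin{equation}\label{mn}
m_n(k)=\frac{n!\,e^{\pi k}}{c_0c_1^n}\cdot\frac{n+1}{2\pi}\,Y_{n+1}.
\end{equation}

In the rest of this section $b$ is a free parameter. Every factor $S$ in $\Phi$ has bounded argument, so the estimate leading to \eqref{dom} shows that $Y_n$ is holomorphic in $0<\re b<1$. We compute it for small $b$. Write $\nu=ik$ and $q=e^{i\pi b}$, and read identities in $E$ as identities of formal power series.

\begin{lemma}\label{fact}
Let $0<b<1/4$. There is a series $A(E;\nu)=1+\sum_{n\ge1}a_n(\nu)E^n$ such that, for imaginary $\nu$,
\begin{gather}
Y(E)=A(q^{-1}E;\nu)A(qE;-\nu),\label{prod}\\
e^{i\pi\nu}A(qE;\nu)A(q^{-1}E;-\nu)-e^{-i\pi\nu}A(q^{-1}E;\nu)A(qE;-\nu)=2i\sin\pi\nu.\label{wron}
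\end{gather}
Each $a_n$ is holomorphic in $\re\nu>0$, is bounded and continuous in $\re\nu\ge0$, and is $O(\nu^{n(2b-1)})$ as $\nu\to+\infty$. Moreover $a_1(\nu)=2\pi\Gamma(1-2b)\Gamma(\nu+b)/\Gamma(\nu+1-b)$.
\end{lemma}

\begin{proof}
Move each line to the left until $u_j=x_j+0+it_j$. This is legitimate because Cauchy's determinant gives the integrable bound $C_n\prod_j|\sinh(t_j/2)|^{-2b}$ throughout. The integrand becomes
\[
\prod_j\frac{q^{-\operatorname{sgn}t_j}e^{-\nu t_j}}{|2\sinh(t_j/2)|^{2b}}\prod_{i<j}c_{ij},\qquad
c_{ij}=\frac{S(x_j-x_i)^{2b}S(u_j-u_i)^{2b}}{S(u_j-x_i)^{2b}S(x_j-u_i)^{2b}}.
\]
This defines a symmetric function of the pairs $(x_j,t_j)\in(\R/2\pi\mathbb Z)\times\R$. Define $q^{-n}a_n(\nu)$ to be its integral over ordered $x$ and all $t_j>0$. The stated properties of $a_n$ follow from the bound, and $a_1$ is a beta integral. By reflection in $x$, the integral over all $t_j<0$ is $q^na_n(-\nu)$.

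If $t_j>0>t_i$, then with $\zeta=e^{i(x_j-x_i)}$ the interaction of the two pairs is
\[
\frac{(1-\zeta)^{2b}(1-\zeta e^{t_i-t_j})^{2b}}{(1-\zeta e^{-t_j})^{2b}(1-\zeta e^{t_i})^{2b}}.
\]
This is holomorphic in $|\zeta|<1$, continuous up to the circle, and equal to $1$ at $0$. Averaging over a common rotation of the pairs with $t_j>0$ therefore replaces the product of all these mixed interactions by $1$. This proves \eqref{prod}.

We may instead move each line to the right, until $u_j=x_{j+1}-0+it_j$. This exchanges $q$ and $q^{-1}$. It also produces a factor $e^{2\pi i\nu}$, because $x_{n+1}=x_1+2\pi$. Hence
\[
Y(E)-1=e^{2\pi i\nu}\big(A(qE;\nu)A(q^{-1}E;-\nu)-1\big).
\]
Comparison with \eqref{prod} gives \eqref{wron}.
\end{proof}

\begin{lemma}\label{ode}
The function $1/\cT(E,k)$ extends holomorphically to $E\in\mathbb C$, $0<\re b<1$. For $0<b<1/4$ there is a series $D(E;\nu)=1+\sum d_n(\nu)E^n$ that satisfies \eqref{wron} and
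\[
\cT(0,k)/\cT(E,k)=D(q^{-1}E;\nu)D(qE;-\nu),\qquad \cT(0,k)=1-e^{-2\pi k}.
\]
The $d_n$ have the regularity and decay stated for the $a_n$, and $a_1=\beta d_1$ with $\beta=2^{3-2b}\pi\,\Gamma(1-b)/\Gamma(b)$.
\end{lemma}

\begin{proof}
Let $\psi(y;E)$ be the solution of $\psi''=(e^{2y}+Ee^{2by}+\nu^2)\psi$ that decays at $+\infty$. By the Liouville--Green theorem \cite[Chapter 6]{Ol}, it can be chosen locally holomorphic in $(E,b)$, and its WKB asymptotics hold as $\re y\to\infty$ in $|\im y|\le\pi$. So $\chi_\pm(y)=\psi(y\pm i\pi/2;q^{\mp1}E)$ are independent solutions of \eqref{schr}. For real parameters they are multiples of $\chi$ and $\bar\chi$. Thus
\begin{equation}\label{T}
1/\cT=2ik\,p_+(\chi_+)\,p_-(\chi_-)\big/(\chi_+\chi_-'-\chi_+'\chi_-),
\end{equation}
which proves the first claim.

For $b<1/4$, normalize by $\psi\sim K_\nu(e^y)$. The Wronskian in \eqref{T}, computed at $+\infty$, is then independent of $E$. Variation of constants gives
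\[
\psi(y)=K_\nu(e^y)+E\int_y^\infty\big(K_\nu(e^y)I_\nu(e^{y'})-I_\nu(e^y)K_\nu(e^{y'})\big)e^{2by'}\psi(y')\,dy' .
\]
Put $D(E;\nu)=1+E\int_\R I_\nu(e^y)e^{2by}\psi(y)\,dy$. The function $\psi$ is even in $\nu$. So for imaginary $\nu\ne0$, as $\re y\to-\infty$,
\[
\psi(y)=2^{\nu-1}\Gamma(\nu)D(E;\nu)e^{-\nu y}+2^{-\nu-1}\Gamma(-\nu)D(E;-\nu)e^{\nu y}+o(1).
\]
Computing the Wronskian at $-\infty$ gives \eqref{wron} for $D$. Then \eqref{T} gives both formulas for $\cT$.

Iteration of the integral equation yields the Fredholm coefficients
\[
d_n(\nu)=\frac1{n!}\int_{\R^n}\det[G_\nu(y_i,y_j)]\prod_je^{2by_j}\,dy,\qquad G_\nu(y,y')=I_\nu(e^{y\wedge y'})K_\nu(e^{y\vee y'}).
\]
To bound them, use the classical formula
\[
G_\nu(y,y')=\frac12\int_{|y-y'|}^\infty e^{-\nu t}J_0\Big(\sqrt{2e^{y+y'}(\cosh t-\cosh(y-y'))}\Big)\,dt .
\]
The square of the argument of $J_0$ is at least $e^{2(y\vee y')}(\cosh(t-|y-y'|)-1)$. Also $|J_0(r)|\le r^{-p}$ for $0<p\le\frac12$. Taking $p=\frac12$ and $p=b$, we get, uniformly in $\re\nu\ge0$,
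\[
|G_\nu(y,y')|\le C\sqrt{m(y)m(y')},\qquad m(y)=\min(e^{-y/2},e^{-by}).
\]
Since $e^{2by}m(y)$ is integrable, $d_n$ has the stated regularity. For $\nu>0$ the kernel is positive definite, so $0\le d_n\le d_1^n/n!$. Finally,
\[
d_1(\nu)=\int_0^\infty x^{2b-1}I_\nu(x)K_\nu(x)\,dx=\frac{\Gamma(b)\Gamma(\frac12-b)\Gamma(\nu+b)}{4\sqrt\pi\,\Gamma(\nu+1-b)}.
\]
This gives the decay, and the duplication formula gives $a_1=\beta d_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
We show by induction that $a_n=\beta^nd_n$ when $b<\min(1/n,1/4)$. Let $n\ge2$ and $e_n=a_n-\beta^nd_n$. Subtracting the coefficients of $E^n$ in the two Wronskian identities gives, for imaginary $\nu$,
\[
e_n(\nu)\sin\pi(nb+\nu)=e_n(-\nu)\sin\pi(nb-\nu).
\]
By the reflection formula, $e_n(\nu)\Gamma(1-nb+\nu)/\Gamma(nb+\nu)$ is even on the imaginary axis. It therefore extends to an even entire function. This function is $O(|\nu|^{1-2nb})$, so it is constant. It is $O(\nu^{1-n})$ on the positive axis, so it vanishes.

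Thus each coefficient of $Y(E)$ agrees with that of $\cT(0,k)/\cT(\beta E,k)$ for small $b$. By analytic continuation they agree for all $b\in(0,1)$. Now use \eqref{mn} and $\beta=c_1\vartheta$.
\end{proof}

\section{The Tail Estimates}\label{tails}

We first find the tail of $|\mu|$ on the circle, and show that confining the curve to a thin annulus does not change its exponential rate. This lets us change coordinates and get lower bounds for arbitrary weights. We then localize these bounds. Last, we obtain the upper bound for an interval by inserting that interval into the circle.

\begin{lemma}\label{wkb}
As $L\to\infty$, uniformly in $1\le k\le L^{3/4}$,
\[
\frac1L\log\frac1{\cT(L^d,k)}\longrightarrow2\int_{-\infty}^0\sqrt{e^{2by}-e^{2y}}\,dy=\frac{\sqrt\pi\,\Gamma(1/d-1/2)}{\Gamma(1/d)} .
\]
\end{lemma}

\begin{proof}
After translation by $\log L$ we have $Q=k^2+L^2(e^{2y}-e^{2by})$. The real and imaginary parts of $(\chi,\chi')$ form a matrix of determinant $\pm1$. The limit of $k^2|\chi|^2+|\chi'|^2$ at $-\infty$ lies between $2k/\cT$ and $4k/\cT$.

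Fix a small $\eta>0$ and follow this matrix from right to left. By the Liouville--Green approximation on $[\eta,\infty)$, its entries at $\eta$ are bounded by a power of $L$. The transfer matrix across $[-\eta,\eta]$ and its inverse have norm at most $CLe^{C\eta L}$. Across $[-1/\eta,-\eta]$, Liouville--Green shows that the logarithm of the norm is $L\int_{-1/\eta}^{-\eta}\sqrt{e^{2by}-e^{2y}}\,dy+o(L)$.

On $(-\infty,-1/\eta]$ put $\omega^2=k^2+L^2e^{2by}$. The logarithmic derivative of $\omega^2|\chi|^2+|\chi'|^2$ is at most $2\omega'/\omega+2Le^{by}$ in modulus. This integrates to $O(\log L+Le^{-b/\eta})$. Let $L\to\infty$ and then $\eta\to0$. The substitution $x=e^{dy}$ evaluates the integral.
\end{proof}

\begin{lemma}\label{circle}
Fix $\delta\in(0,\infty)$. The upper and lower limits, as $\epsilon\downarrow0$, of
\[
\epsilon^{-\alpha}\,\PP\big(\cL,\ \tau\le\delta,\ |\mu|>(2\pi)^d\Lambda\ell^\alpha\big)
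\]
are both $e^{-\ell+o(\ell)}$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
By Theorem \ref{exact}, the laws of $(|\mu|,\tau)$ under $\epsilon^{-\alpha}e^{-\sigma_1\tau}\mathbf 1_\cL\,\PP$ are tight and have a unique limit. Write this limit as $e^{-\sigma_1\tau}\Pi$. The series in that theorem equals $\Psi_k(\lambda)=\int e^{\lambda|\mu|-\sigma_k\tau}d\Pi$.

The function $1/\cT$ is increasing and convex in $E\ge0$, so its derivative has the same logarithmic asymptotics as the function itself. Lemma \ref{wkb} and the definition of $\Lambda$ give
\begin{equation}\label{rate}
\log\Psi_k(\lambda)\sim2\pi(d^d\alpha^\alpha\Lambda\lambda)^{1/d}\qquad(\lambda\to\infty),
\end{equation}
both for $k=1$ and for $k=\lambda^{2/(3d)}$. For the latter $k$, the part of $\Psi_k$ coming from $\tau>\delta$ is at most $e^{-(k^2-1)\delta/8}\Psi_1(\lambda)$, which tends to zero. Hence
\[
\Psi_k(\lambda)-o(1)\le\int_{\tau\le\delta}e^{\lambda|\mu|}\,d\Pi\le e^{\sigma_1\delta}\Psi_1(\lambda).
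\]
So the middle term also satisfies \eqref{rate}.

Kasahara's Tauberian theorem \cite{Ka} says that, for a finite measure $\pi_0$ on $[0,\infty)$, the relation $\log\int e^{\lambda x}d\pi_0\sim(d^d\alpha^\alpha C\lambda)^{1/d}$ is equivalent to $\log\pi_0(C\ell^\alpha,\infty)\sim-\ell$. Apply it with $C=(2\pi)^d\Lambda$. As $\delta$ is arbitrary, the portmanteau theorem finishes the proof.
\end{proof}

\begin{lemma}\label{weights}
Let $\varphi$ be regular and $\theta<1$. For all large $\ell$,
\[
\liminf_{\xi\to\infty}\xi^\alpha\,\PP_\xi\big(\mu(\varphi)>\theta\Lambda\|\varphi\|\ell^\alpha\big)\ge e^{-\ell}.
\]
\end{lemma}

\begin{proof}
Let $F$ be an orientation preserving analytic diffeomorphism of the circle, and let $\delta$ be small. We claim that, on $\{\tau\le\delta\}$, the law of $F(\gamma)$ has a density with respect to SLE from $F(w)$ to $F(v)$ that is bounded uniformly in $w,v$. The computation follows \cite{LSW}.

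For $t\le\tau\wedge\delta$ the hull lies in a thin annulus. Let $\tilde g_t$ be the Loewner maps of its image, and let $f_t=\tilde g_t\circ F\circ g_t^{-1}$. By reflection $f_t$ is univalent in a fixed strip about $\R$. So its derivatives are bounded, and $f_t'$ is bounded below. The derivatives of
\[
\partial_tf_t(z)=af_t'(W_t)^2\ct(f_t(z)-f_t(W_t))-af_t'(z)\ct(z-W_t)
\]
are bounded too, since the singularity at $W_t$ is removable. By It\^o's formula, $f_t(W_t)$ satisfies a time change of \eqref{radial}, with $dB$ replaced by $dB+\partial_wU_t(W_t,V_t)\,dt$. Here
\[
U_t(w,v)=\frac{1-3a}2\log\frac{f_t'(w)f_t'(v)S(v-w)^2}{S(f_t(v)-f_t(w))^2}.
\]
This function is smooth on the torus and symmetric, and it vanishes on the diagonal. Its gradient therefore vanishes there, and cancels the singular drifts of $W$ and $V$. It\^o's formula for $U_t(W_t,V_t)$ now shows that $\int\partial_wU\,dB$ is bounded. So the Girsanov density is bounded above and below. After $\tau$ the curve is an SLE in a subdomain of the annulus, where conformal invariance applies. This proves the claim.

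By approximation from below, we may replace $\varphi$ by a continuous weight of compact support. Transfer it to the circle by a M\"obius map with $\infty\mapsto e^{iv}$ and $i\mapsto0$. Then $\epsilon\asymp1/\xi$. Choose a positive analytic $\varphi_1$ with $\varphi\le\varphi_1\le\varphi+\eta$. Choose $F$, fixing $v$, so that $F^*\varphi_1$ is the constant $(2\pi)^{-d}\|\varphi_1\|$.

Let $\theta<\theta'<1$. By the claim and Lemma \ref{circle}, the event
\[
\{\cL,\ \tau\le1,\ \mu(\varphi_1)>\theta'\Lambda\|\varphi\|\ell^\alpha\}
\]
has probability at least $2\xi^{-\alpha}e^{-\ell}$, for large $\ell$ and then large $\xi$. If $\eta$ is small, Lemma \ref{circle} bounds the probability of $\{\cL,\ \tau\le1,\ \eta|\mu|>(\theta'-\theta)\Lambda\|\varphi\|\ell^\alpha\}$ by $\xi^{-\alpha}e^{-2\ell}$. Subtracting gives the result.
\end{proof}

The next lemma says that distant excursions of the curve can be shortened at a cost polynomial in $\ell$.

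\begin{lemma}\label{loc}
For each $\eta>0$ there is an $R$ with the following property. For every $M$, all $\ell\ge\ell_0(\eta,M)$, all regular $\varphi$, and all $m>0$, $\xi\ge\ell^5$ and $\xi_1\in[1/M,M]$,
\[
\xi^\alpha\,\PP_\xi\big(\mu(\varphi)>e^{2\eta}m\big)\le\ell^{C}\,\PP_{\xi_1}\big(\mu_{R(1+\xi_1)}(\varphi)>m\big)+e^{-\ell^{3/2}}.
\]
\end{lemma}

\begin{proof}
For $t<T_1$ write $g_t((0,1]\setminus K_t)=(O_t,O_t+D_t]$, and put
\[
\Xi_t=(O_t-W_t)/D_t,\qquad F_t(x)=g_t^{-1}(O_t+D_tx),\qquad\varphi_t=F_t^*\varphi .
\]
Given $\mathcal F_t$, the mass still to be collected has the law of $\mu(\varphi_t)$ under $\PP_{\Xi_t}$. No mass is collected while $\Xi>0$. Concavity of $F_t$ and Koebe's theorem give $|x\varphi_t'|\le8\varphi_t$.

While $\Xi>0$, use the clock $ds=dt/(O_t-W_t)^2$. Then
\begin{equation}\label{xi}
d\log\Xi=\Big(\frac\alpha2-\frac a{1+\Xi}\Big)ds+dB_s,\qquad d\log D=-\frac{a\Xi}{1+\Xi}\,ds,\qquad|\partial_s\log\varphi_s|\le\frac5{1+\Xi}.
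\end{equation}
The last bound holds because a normalized point $x\in(0,1]$ moves with velocity $-a\Xi x(1-x)/((\Xi+x)(\Xi+1))$.

At all times, $dO=(1+\Xi)|dD|$ and $a\,dt=\Xi D\,dO$. So if $\rho\ge1$ and
\begin{equation}\label{radius}
\sup\Xi D\le\rho,\qquad\int\Xi\,|dD|\le\rho,
\end{equation}
then $|W|\le C\rho$ and $t\le C\rho^2$, and the hull has radius at most $C\rho$.

\emph{Blocks.} Let $r=\ell^4$. An inner block runs from $\Xi=r$ until $\Xi=2r$. An outer block runs from some $\Xi=\xi'>r$ until $\Xi$ returns to $r$, if it ever does. By \eqref{xi}, the probability of return is $\asymp(r/\xi')^\alpha$, and it tends to $2^{-\alpha}$ when $\xi'=2r$.

Conditioned on return, $\log\Xi$ has drift at most $-\alpha/4$. Consequently $r\int(1+\Xi)^{-1}ds$ over the block has bounded mean, uniformly in $\xi'$. By the Markov property it then has a bounded exponential moment. Also, for a suitable $A=A(\kappa)\ge5$, a returning block with $\xi'\le4r$ reaches $\ell^A$ with probability at most $\ell^{-3}$.

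Suppose $\Xi$ has reached $r$. The number $N$ of inner blocks is geometric, so $\PP(N>\ell^2)\le e^{-c\ell^2}$. Given $N$, the blocks, in normalized coordinates, are independent. Each acts on the current weight by a pull-back, which is linear and order preserving.

Let $\Sigma$ be the mass that would be collected by starting with the weight $\varphi$ and applying only the $N$ inner blocks. Its law depends only on $\varphi$ and $r$. By \eqref{xi} and induction over the blocks, $\mu(\varphi)$ lies between $e^{-5\mathcal I}\Sigma$ and $e^{5\mathcal I}\Sigma$. Here $\mathcal I$ is the integral of $(1+\Xi)^{-1}ds$ over all omitted times before the last inner block.

Condition on the inner blocks, with $N\le\ell^2$. The returning outer blocks contribute at most $1/\ell$ to $\mathcal I$, except with probability $e^{-c\ell^3}$. Hence
\begin{equation}\label{locup}
\PP_\xi(\mu(\varphi)>e^{2\eta}m)\le C(r/\xi)^\alpha\big(\PP(\Sigma>e^\eta m,\ N\le\ell^2)+e^{-c\ell^2}\big).
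\end{equation}

\emph{Starting from $\xi_1$.} Fix a large $\xi_0=\xi_0(\eta)$. Ask first that $\Xi$ reach $\xi_0$ within clock time $\eta/20$, staying below $2(\xi_0+\xi_1)$. Restart the clock, and ask next that
\[
\big|\log\Xi_s-\min(\log\xi_0+as/4,\ \log2r)\big|\le\tfrac12\qquad\text{for }0\le s\le(4A/a)\log\ell .
\]
This has probability at least $\ell^{-C}$. These two stages contribute at most $\eta/20+C/\xi_0+o(1)\le\eta/6$ to $\mathcal I$. In the second stage $D_s\le e^{-as/2}$. So \eqref{radius} holds with $\rho=C(\xi_0+\xi_1)$, and at the end $D\le\ell^{-2A}$ and $r<\Xi<4r$.

Now $\Xi$ returns to $r$ with probability at least $c$. Given the inner blocks, with $N\le\ell^2$, there is probability at least $\frac12$ that the returning outer blocks all stay below $\ell^A$ and contribute at most $1/\ell$ to $\mathcal I$. In that case \eqref{radius} persists, with $\rho+1$, until all the mass has been collected. Thus, for $R=C\xi_0$,
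\[
\PP_{\xi_1}\big(\mu_{R(1+\xi_1)}(\varphi)>m\big)\ge\ell^{-C}\,\PP(\Sigma>e^\eta m,\ N\le\ell^2).
\]
Combine this with \eqref{locup}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{low}]
For a fixed $\varphi$, combine Lemmas \ref{weights} and \ref{loc}. The factors $e^{2\eta}$ and $\ell^C$ are absorbed by small changes in $\theta$ and $\ell$, and $R$ depends only on $\theta$. The regular weights with $|\varphi'|\le M\varphi$ and $\|\varphi\|=1$ are bounded below and totally bounded in the uniform norm. A finite net therefore gives uniformity in $\varphi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{up}]
By Lemma \ref{loc}, it is enough to show that for every $R$ and $\theta>1$,
\begin{equation}\label{goal}
p(\ell):=\PP_1\big(\mu_R[0,1]>\theta\Lambda\ell^\alpha\big)\le e^{-\ell}\qquad\text{for large }\ell .
\end{equation}
We build an event for SLE in the disc from $w=\epsilon$ to $v=2\pi$, and compare its probability with Lemma \ref{circle}. Fix a small $\rho>0$, and then $\eta$ much smaller than $\rho$. Consider the arcs
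\[
A=[\eta,\ 2\pi-\rho-3\eta],\qquad B=[2\pi-\rho-\eta,\ 2\pi-\eta],
\]
and the point $y=2\pi-\rho-2\eta$ between them.

We use the support theorem for the driving function several times. In particular, with positive probability the driving function moves very quickly along a prescribed arc. This moves the tip, while the uniformizing map stays as close as we wish to the identity away from that arc. By (P4) we can move the target in the same way. Below, $c>0$ does not depend on $\epsilon$ or $\ell$.

\emph{Step 1: separate the endpoints.} The gap $\varrho=2\pi-(V-W)$ satisfies $d\varrho=dB+(1-2a)\ct(\varrho)\,dt$. It reaches a fixed $\eta'\ll\eta$ before $0$ with probability at least $c\epsilon^\alpha$. Conditioned to do so, it has drift $(b+o(1))/\varrho$. So the elapsed time and $\int dt/\varrho$ have means that tend to zero with $\eta'$. We may therefore also require that the uniformizing map distort arc length near $A\cup B$ by a factor between $1-\eta$ and $1+\eta$. From now on we take $A$ and $B$ in the new coordinate.

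\emph{Step 2: shield $A$.} Consider the slit that goes radially inward from the tip to $|z|=1-\delta$, and then counterclockwise along this circle to angle $y$. As $\delta\to0$, its uniformizing map tends to the identity near $B$ and near the target. It sends the tip and all of $A$ into a shrinking neighborhood of $e^{iy}$.

Make the driving function follow that of this slit closely. Then move the target from $1$ to $-1$ along the upper semicircle. All this has probability at least $c$. Map to $\HH$, with the target going to $\infty$ and the center to $i$. The image of $B$ is an interval of length $O(\rho)$ within distance $O(\rho)$ of $0$. On it, the pull-back of the weight $1$ is constant up to a factor $1+O(\rho)$.

\emph{Step 3: collect mass on $A$.} Rescale the image of $A$ to $[0,1]$. The pull-back of the weight $1$ is regular, by Koebe's theorem, and has norm at least $(1-\eta)|A|^d$. For fixed $\delta$, the other hypotheses of Proposition \ref{low} hold with some $M$. So with probability at least $e^{-|A|\ell}$ the curve collects mass
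\[
(1-\eta)^2\Lambda|A|\ell^\alpha
\]
on $A$ before leaving the disc in that proposition. Stop when it has done so. The constant $R$ there depends on $\eta$ but not on $M$. Hence, before rescaling, the radius of the disc tends to zero with $\delta$. We fix $\delta$ so small that this step has a negligible effect on $B$.

\emph{Step 4: collect mass on $B$.} Move the tip to the left, until its distance from the image of $B$ equals the length of that image. This has probability at least $c$. Then, with probability at least $p(\rho\ell)$, the curve collects mass
\[
(1-C\rho)\,\theta\Lambda\rho\,\ell^\alpha
\]
on $B$ within a disc of radius $O((1+R)\rho)$. Stop when it has done so. The center is still near $i$. So with probability at least $c$, the rest of the curve realizes $\cL$ with $\tau$ bounded by a constant.

For small $\rho$, and then small $\eta$, the two masses add up to more than
\[
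(1+\eta_1)\,2\pi\Lambda\ell^\alpha=(1+\eta_1)(2\pi)^d\Lambda(2\pi\ell)^\alpha
\]
for some $\eta_1>0$. Let $\epsilon\to0$. Lemma \ref{circle} gives, for large $\ell$,
\[
c\,e^{-|A|\ell}\,p(\rho\ell)\le e^{-2\pi(1+\eta_1)\ell}.
\]
Since $|A|\le2\pi-\rho$, this proves \eqref{goal}. The proofs of Proposition \ref{up} and Theorem \ref{main} are complete.
\end{proof}

\begin{thebibliography}{BLZ01}
\small
\bibitem[AS08]{AS1} T. Alberts and S. Sheffield. Hausdorff dimension of the SLE curve intersected with the real line. \emph{Electron. J. Probab.} 13, 2008.
\bibitem[AS11]{AS2} T. Alberts and S. Sheffield. The covariant measure of SLE on the boundary. \emph{Probab. Theory Related Fields} 149, 2011.
\bibitem[BLZ97]{BLZ1} V. Bazhanov, S. Lukyanov and A. Zamolodchikov. Integrable structure of conformal field theory II. Q-operator and DDV equation. \emph{Comm. Math. Phys.} 190, 1997.
\bibitem[BLZ01]{BLZ2} V. Bazhanov, S. Lukyanov and A. Zamolodchikov. Spectral determinants for Schr\"odinger equation and Q-operators of conformal field theory. \emph{J. Stat. Phys.} 102, 2001.
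\bibitem[DF84]{DF} V. Dotsenko and V. Fateev. Conformal algebra and multipoint correlation functions in 2D statistical models. \emph{Nuclear Phys. B} 240, 1984.
\bibitem[DT99]{DT} P. Dorey and R. Tateo. Anharmonic oscillators, the thermodynamic Bethe ansatz and nonlinear integral equations. \emph{J. Phys. A} 32, 1999.
\bibitem[Dub06]{Du} J. Dub\'edat. Euler integrals for commuting SLEs. \emph{J. Stat. Phys.} 123, 2006.
\bibitem[FZ22]{FZ} R. Fakhry and D. Zhan. Existence of multi-point boundary Green's function for chordal Schramm--Loewner evolution (SLE). arXiv:2208.13667.
\bibitem[JJK13]{JJK} N. Jokela, M. J\"arvinen and K. Kyt\"ol\"a. SLE boundary visits. arXiv:1311.2297.
\bibitem[Kas78]{Ka} Y. Kasahara. Tauberian theorems of exponential type. \emph{J. Math. Kyoto Univ.} 18, 1978.
\bibitem[Law15]{La} G. Lawler. Minkowski content of the intersection of a Schramm--Loewner evolution (SLE) curve with the real line. \emph{J. Math. Soc. Japan} 67, 2015.
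\bibitem[LSW03]{LSW} G. Lawler, O. Schramm and W. Werner. Conformal restriction: the chordal case. \emph{J. Amer. Math. Soc.} 16, 2003.
\bibitem[MS16]{MS} J. Miller and S. Sheffield. Imaginary geometry III: reversibility of SLE$_\kappa$ for $\kappa\in(4,8)$. \emph{Ann. of Math.} 184, 2016.
\bibitem[Olv74]{Ol} F. Olver. \emph{Asymptotics and Special Functions}. Academic Press, 1974.
\bibitem[Ope26]{OAI} OpenAI. An explicit exact Hausdorff gauge for SLE. Preprint, github.com/openai/math, September 2026.
\bibitem[Per81]{Pe} E. Perkins. The exact Hausdorff measure of the level sets of Brownian motion. \emph{Z. Wahrsch. Verw. Gebiete} 58, 1981.
\bibitem[RZ14]{RZ} M. Rezaei and D. Zhan. Higher moments of the natural parameterization for SLE curves. arXiv:1412.3700.
\bibitem[SW05]{SW} O. Schramm and D. Wilson. SLE coordinate changes. \emph{New York J. Math.} 11, 2005.
\bibitem[SZ10]{SZ} O. Schramm and W. Zhou. Boundary proximity of SLE. \emph{Probab. Theory Related Fields} 146, 2010.
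\bibitem[TW66]{TW} S. J. Taylor and J. Wendel. The exact Hausdorff measure of the zero set of a stable process. \emph{Z. Wahrsch. Verw. Gebiete} 6, 1966.
\bibitem[Zha21]{Z1} D. Zhan. Boundary Green's functions and Minkowski content measure of multi-force-point SLE$_\kappa(\underline\rho)$. arXiv:2106.12670.
\bibitem[Zha26a]{Z2} D. Zhan. An exact Hausdorff measure as natural length for SLE. arXiv:2610.15066.
\bibitem[Zha26b]{Z3} D. Zhan. Boundary Green functions and Minkowski content for chordal SLE with force points on the opposite side. arXiv:2612.39728.
\end{thebibliography}
\end{document}
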